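\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\Xs}{\mathcal X^{\mathrm{st}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\fL}{\mathfrak L}

\begin{document}
\title{Critical configurations for the Potts and Ising models\\
with zero external field: a proof by counting bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bet, Gallo and Nardi described the minimal gates for the tunneling of the
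zero-field $q$-state Potts model on a $K\times L$ torus. We give a short and
self-contained proof of their theorem. Its main step is that, up to the energy
barrier, the prevailing color among the monochromatic rows and columns can
change only along an explicit corridor of configurations. The gates are then
read off by counting spins. For $q\ge3$, the valleys that a restricted path
avoids must be taken with their boundaries, and we show that the theorem is
false otherwise. We also treat the unrestricted transitions, where we correct
the union of the minimal gates for $q\ge4$, and we prove that each gate is
missed with probability $O(e^{-\beta})$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

At low temperature, a spin system with several ground states stays near one of
them for a very long time and then moves abruptly to another. This is called
\emph{tunneling}. As for metastability, one asks how long the transition takes,
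which \emph{critical configurations} it must use, and which trajectories it
typically follows. The second question is made precise by the notion of
\emph{minimal gate} \cite{MNOS}.

This paper concerns the second question for the ferromagnetic $q$-state Potts
model with no external field, on a two-dimensional torus and under Metropolis
dynamics. Bet, Gallo and Nardi \cite{BGN} considered three transitions out of a
stable state $\br$: (a) to a stable state $\bs$, avoiding the valleys of the
others; (b) to the set of all other stable states; (c) to $\bs$, with no
constraint. Their main theorem \cite[Theorems 3.1 and 3.2]{BGN} lists minimal
gates for (a) and states that these cover every minimal gate. Their results for
(b) and (c) are derived from it. Our goal is a simpler proof of this theorem and
of those consequences.

The approach is the following. A configuration of energy at most $2K+2$ has at
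least three monochromatic rows or columns. If all of them, with at most one
exception, have color $r$, we say that it has \emph{phase} $r$. One spin flip
cannot lead from one phase to another, and the only accessible configurations
without a phase are vertical bands. An optimal path must therefore run through
the corridor formed by the bands, and it meets each gate because the number of
spins of a given color changes by one at each step. Nothing has to be known
about the complicated set of configurations inside a phase.

Three of the printed statements in \cite{BGN} need an amendment, and we prove
them in amended form.
\begin{itemize}
\item[-] For $q\ge3$, the valleys avoided in (a) must include their external
boundaries. Otherwise the theorem and its probabilistic corollary are false;
see Appendix \ref{app}. For $q=2$ there is nothing to avoid and nothing changes.
\item[-] For $K=3$, the union of the minimal gates contains one more shape.
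\item[-] For $q\ge4$, the union of the minimal gates for (c) is larger than
stated; see Theorem \ref{thm:target}.
\end{itemize}
The separate statements of \cite[Section 4]{BGN} on the tube of typical paths
are not reproved here; Appendix \ref{app} has a comment on them.

\medskip\noindent
\textit{Related work.} Gates belong to the pathwise approach to metastability
\cite{CGOV,MNOS,OV}. For the present model, Nardi and Zocca \cite{NZ} computed
the energy barrier. From them we take the notion of \emph{bridge}, the splitting
of the energy into rows and columns, and the path that fills one column after
another. The proof in \cite{BGN} combines their value of the barrier with the
isoperimetry of polyominoes \cite{AC}, a step-by-step backward analysis of
optimal paths, and the theory of essential saddles \cite{MNOS}. Kim and Seo
\cite{KS} also use bridges to classify configurations of low energy. For
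$K,L\ge11$ they describe the entire saddle plateau, as a bulk made of bands and
two edges made of sub-trees of a ladder graph, and they obtain the
Eyring--Kramers law.

Our proof of the gate theorems quotes none of these results. It needs no
isoperimetry, no description of the edges of the plateau and no essential
saddles, and it gives the barrier as a by-product. The saving comes from
Lemmas \ref{lem:phase} and \ref{lem:level}. The shapes of the gates are of course
those of \cite{BGN}. The elementary Lemmas \ref{lem:moves} and \ref{lem:paths}
are versions of constructions in \cite[Section 5]{BGN}, and the idea of
replacing the two ends of an optimal path comes from there too.

\medskip
Section \ref{sec:model} defines the model and Section \ref{sec:results} states
the results. Section \ref{sec:restricted} contains the whole proof of the main
theorem. Section \ref{sec:gates} treats transitions (b) and (c) and the
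probability estimates. Appendix \ref{app} gives the counterexample.

\section{Model description}\label{sec:model}

Let $\Lambda=\mathbb Z_K\times\mathbb Z_L$ be the torus with $K$ rows and $L$
columns, where $3\le K<L$. (The condition $K\ge3$ is implicit in \cite{BGN},
where one of the gates involves a bar of length $K-2\ge1$.) Let
$S=\{1,\dots,q\}$, $q\ge2$, be the set of spin values, or \emph{colors}, and let
$\mathcal X=S^\Lambda$. The energy $H(\sigma)$ is the number of nearest-neighbor
edges whose endpoints have different colors. It differs from the Hamiltonian of
\cite{BGN} by a constant. Its minima are the constant configurations
$\Xs=\{\mathbf 1,\dots,\mathbf q\}$, which have energy $0$.

Two configurations are \emph{adjacent} if they differ at exactly one site.
Flipping a site $v$ to the color $t$ changes the energy by
\begin{equation}\label{eq:flip}
\#\{w\sim v:\sigma(w)=\sigma(v)\}-\#\{w\sim v:\sigma(w)=t\}.
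\end{equation}
The Metropolis chain moves from $\sigma$ to an adjacent $\sigma'$ with
probability
\[
P_\beta(\sigma,\sigma')=\frac1{qKL}\,e^{-\beta[H(\sigma')-H(\sigma)]^+},
\]
and otherwise stays at $\sigma$. It is reversible with respect to
$\mu_\beta\propto e^{-\beta H}$. We write $\mathbb P_{\br}$ for its law when
started at $\br$, and $\tau_A$ for the hitting time of $A$. Finally, we set
\[
\Gamma:=2K+2 .
\]
A configuration is \emph{low} if its energy is at most $\Gamma$.

\section{Minimal restricted-gates and minimal gates}\label{sec:results}

\subsection{Definitions and notations}

\subsubsection{Model-independent definitions and notations}
\begin{itemize}
\item[-] A \emph{path} is a finite sequence of configurations, each adjacent to
the next. The \emph{communication height} $\Phi(\sigma,A)$ is the minimum, over
paths from $\sigma$ to $A$, of the largest energy on the path. A path attaining
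the minimum is \emph{optimal}, and its configurations of energy $\Phi(\sigma,A)$
are \emph{saddles}.
\item[-] A \emph{gate} is a set of saddles that meets every optimal path. It is
\emph{minimal} if no proper subset is a gate.
\item[-] The \emph{valley} of $\bt\in\Xs$ is
$\cC^t=\{\eta:\Phi(\bt,\eta)<\Phi(\bt,\Xs\setminus\{\bt\})\}$. The
\emph{closed valley} $\overline{\cC}{}^t$ consists of $\cC^t$ and all
configurations adjacent to it.
\item[-] A \emph{restricted path} from $\br$ to $\bs$ is an optimal path that
avoids $\overline{\cC}{}^t$ for all $t\ne r,s$. \emph{Restricted-gates} and
\emph{minimal restricted-gates} are defined as above, with restricted paths in
place of optimal paths.
\end{itemize}

\subsubsection{Model-dependent definitions and notations}
Fix two colors $r\ne s$. In the sets below all spins are $r$ or $s$, and we omit
the argument $(r,s)$ when no confusion can arise. A \emph{line} is a row or a
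column, and an \emph{arc} is a set of consecutive sites of a line.
\begin{itemize}
\item[-] Let $K\le n\le KL-K$ and write $n=jK+h$ with $0\le h<K$. The set
$B_n(r,s)$ of \emph{bands} of size $n$ consists of the configurations whose
spins $s$ fill $j$ consecutive columns and an arc of $h$ sites in a neighboring
column. Thus $B_n(r,s)=B_{KL-n}(s,r)$.
\item[-] Let $1\le h\le K-1$. The set $D_h(r,s)$ is obtained from $B_{K+h}(r,s)$
by flipping to $r$ one site of the full column of spins $s$, in a row that
misses the arc. Its elements have $K+h-1$ spins $s$. For $h=K-1$ these spins
form a $2\times(K-1)$ rectangle.
\end{itemize}
In these configurations each non-constant line has exactly two color changes.
Counting such lines gives
\begin{equation}\label{eq:energies}
H=\Gamma-2\ \text{ on } B_n \text{ if } K\mid n,\qquad
H=\Gamma\ \text{ on all other } B_n \text{ and on all } D_h .
\end{equation}
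In the notation of \cite{BGN}, $B_{jK}=\bar R_{j,K}$,
$B_{jK+h}=\bar B^h_{j,K}$ for $h\ge1$, $D_{K-1}=\bar R_{2,K-1}$, and
$D_h=\bar B^h_{1,K-1}$ for $h\le K-2$. The gates of \cite{BGN} are therefore
\begin{align*}
\overline{\mathscr P}&=B_{2K-1}, &
\overline{\mathscr H}_i&=B_{K+i}\cup\bigcup_{h=i+1}^{K-2}D_h
   &&(1\le i\le K-3),\\
\overline{\mathcal Q}&=B_{2K-2}\cup D_{K-1}, &
\cW_j^{(h)}&=B_{jK+h} &&(2\le j\le L-3,\ 1\le h\le K-1),
\end{align*}
together with the sets $\widetilde{\mathscr P}$, $\widetilde{\mathcal Q}$,
$\widetilde{\mathscr H}_i$ obtained by exchanging $r$ and $s$. We add three
definitions.
\begin{itemize}
\item[-] The \emph{door} $\cE(r,s)$ is $\overline{\mathscr H}_1$ if $K\ge4$, and
$B_4\cup D_1$ if $K=3$.
\item[-] The \emph{corridor} and the \emph{closed corridor} are
\[
\cI(r,s)=\bigcup_{n=K+2}^{KL-K-2}B_n(r,s)\cup D_{K-1}(r,s)\cup D_{K-1}(s,r),
\qquad
\overline{\cI}(r,s)=\cI(r,s)\cup\cE(r,s)\cup\cE(s,r).
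\]
Both are symmetric in $r$ and $s$. Each of their configurations displays exactly
the colors $r$ and $s$, so closed corridors of different pairs are disjoint.
\item[-] The list $\fL(r,s)$ consists of $\overline{\mathscr P}$,
$\widetilde{\mathscr P}$, $\overline{\mathcal Q}$, $\widetilde{\mathcal Q}$, all
the $\overline{\mathscr H}_i$, $\widetilde{\mathscr H}_i$, $\cW_j^{(h)}$, and the
doors $\cE(r,s)$, $\cE(s,r)$. We denote the union of these sets by $\cF(r,s)$.
By \eqref{eq:energies},
\begin{equation}\label{eq:F}
\cF(r,s)=\{\sigma\in\overline{\cI}(r,s):H(\sigma)=\Gamma\}.
\end{equation}
\end{itemize}
For $K\ge4$ the doors are $\overline{\mathscr H}_1$ and
$\widetilde{\mathscr H}_1$, so $\fL$ and $\cF$ are exactly the list and the union
in \cite[Theorems 3.1 and 3.2]{BGN}. For $K=3$ the doors add the shape $D_1$,
which is missing there.

\subsection{Main results}

\subsubsection{The restricted transition between two stable states}

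\begin{theorem}[Minimal restricted-gates and their union]\label{thm:main}
Let $r\ne s$.
\begin{itemize}
\item[\emph{(a)}] Every set in $\fL(r,s)$ is a minimal restricted-gate for the
transition $\br\to\bs$.
\item[\emph{(b)}] The union of all minimal restricted-gates for this transition
is $\cF(r,s)$.
\end{itemize}
\end{theorem}

When $q=2$ all optimal paths are restricted, so the theorem describes the minimal
gates of the Ising model \cite[Corollary 3.4]{BGN}.

\subsubsection{The unrestricted transitions}

\begin{theorem}[Minimal gates for $\br\to\Xs\setminus\{\br\}$]\label{thm:others}
For each $t\ne r$ choose $G_t\in\fL(r,t)$. Then $\bigcup_{t\ne r}G_t$ is a
minimal gate for the transition $\br\to\Xs\setminus\{\br\}$. The union of all
minimal gates is $\bigcup_{t\ne r}\cF(r,t)$.
\end{theorem}

\begin{theorem}[Minimal gates for $\br\to\bs$]\label{thm:target}
Let $U\subset S$ contain $r$ but not $s$. For each $t\in U$ and $z\notin U$
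choose $G_{tz}\in\fL(t,z)$. Then $\bigcup_{t\in U,\,z\notin U}G_{tz}$ is a
minimal gate for the transition $\br\to\bs$. The union of all minimal gates is
$\bigcup_{t\ne z}\cF(t,z)$, taken over all pairs of colors.
\end{theorem}

Theorem \ref{thm:others} contains \cite[Theorems 3.3 and 3.4]{BGN}. The cases
$U=\{r\}$ and $U=S\setminus\{s\}$ of Theorem \ref{thm:target} contain
\cite[Theorem 3.5]{BGN}. The union in \cite[Theorem 3.6]{BGN} runs only over the
pairs that meet $\{r,s\}$, so it is correct exactly when $q\le3$.

\begin{cor}[Crossing the gates]\label{cor:prob}
There is a constant $C=C(q,K,L)$ such that the following hold for all large
$\beta$.
\begin{itemize}
\item[\emph{(a)}] If $A=\{\bs\}$ or $A=\Xs\setminus\{\br\}$, and $G$ is a gate for
$\br\to A$, then $\mathbb P_{\br}(\tau_G<\tau_A)\ge1-Ce^{-\beta}$.
\item[\emph{(b)}] If $G\in\fL(r,s)$ and $Y=\bigcup_{t\ne r,s}\overline{\cC}{}^t$,
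then $\mathbb P_{\br}(\tau_G<\tau_{\bs}\mid\tau_{\bs}<\tau_Y)\ge1-Ce^{-\beta}$.
\end{itemize}
\end{cor}

\section{Minimal restricted-gates}\label{sec:restricted}

\subsection{Geometric properties of low configurations}

An \emph{$r$-bridge} is a line all of whose spins are $r$. A low configuration
has \emph{phase $r$} if at most one of its bridges has a color other than $r$.
For instance, $\br$ and all the configurations of the door $\cE(r,s)$ have
phase $r$.

\begin{lemma}\label{lem:phase}
\emph{(a)} A low configuration has at most one phase, and adjacent low
configurations cannot have different phases.

\emph{(b)} A low configuration with no phase either lies in a corridor or is
adjacent to no low configuration.
\end{lemma}

\begin{proof}
The energy is the total number of color changes along the $K+L$ lines, and a
line that is not a bridge has at least two changes. A low configuration thus has
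at most $K+1$ such lines, and hence at least $L-1\ge3$ bridges. In phase $r$ at
least two of them are $r$-bridges, so the phase is unique.

Suppose that $\sigma$ and $\sigma'$ differ only at $v$ and have phases $r\ne s$.
Since $\sigma$ has at least two $r$-bridges and $\sigma'$ has at most one, some
line $\ell$ through $v$ is an $r$-bridge of $\sigma$. Likewise, some line $\ell'$
through $v$ is an $s$-bridge of $\sigma'$. These lines have different colors away
from $v$, so they are the row and the column of $v$, in some order. A second
$r$-bridge of $\sigma$ cannot meet $\ell'\setminus\{v\}$, so it is parallel to
$\ell'$ and misses $v$. A second $s$-bridge of $\sigma'$ is, for the same reason,
parallel to $\ell$. These two bridges meet at a site $w\ne v$, where
$r=\sigma(w)=\sigma'(w)=s$. This contradiction proves (a).

Now let $\sigma$ be low and have no phase. It has bridges of two different colors
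$r$ and $s$, and these are necessarily parallel.

\emph{Case 1: they are rows.} Each column has at least two changes, and
$2L\ge\Gamma$. Hence $H(\sigma)=\Gamma$, each column has exactly two changes, and
each row is a bridge. The rows therefore form one block of color $r$ and one of
color $s$. Since there is no phase, both blocks have at least two rows. Every
site then has at least three neighbors of its own color, so every flip takes the
energy above $\Gamma$.

\emph{Case 2: they are columns.} Each row has at least two changes, so the rows
contribute at least $\Gamma-2$ and at most one column is not a bridge. If all
columns are bridges, the rows are identical, and each has exactly two changes
because $3K>\Gamma$. In this case $\sigma$ is a band.

Otherwise, every row and the exceptional column $c$ have exactly two changes.
Each row then consists of an arc of color $r$ and an arc of color $s$. No other
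color occurs, so $c$ also consists of two such arcs. The two columns next to $c$
have different colors. Indeed, if both had color $r$, say, then in a row where
$c$ has a spin $s$ this spin would be separated from the $s$-bridge, giving at
least four changes. So $c$ lies between a block of $r$-bridges and a block of
$s$-bridges, and again $\sigma$ is a band.

Since there is no phase, this band has at least two bridges of each color. Its
size is therefore between $2K$ and $KL-2K$, and $\sigma\in\cI(r,s)$.
\end{proof}

\subsection{Energy landscape between two stable configurations}

\begin{lemma}\label{lem:moves}
Every low configuration adjacent to some $\sigma\in\cI(r,s)$ lies in
$\overline{\cI}(r,s)$.
\end{lemma}

\begin{proof}
Exchanging $r$ and $s$ if necessary, we may assume that $\sigma\in D_{K-1}(r,s)$
or that $\sigma\in B_n(r,s)$ with $K+2\le n\le KL-2K$. We use \eqref{eq:flip} and
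\eqref{eq:energies}.

If $\sigma\in B_n$ with $K\mid n$, a flip may cost at most $2$. Every site has at
least three neighbors of its own color, so the flip must give a site the color of
its only unlike neighbor. The result is in $B_{n\pm1}$.

In the remaining cases $H(\sigma)=\Gamma$. Every site has a neighbor of its own
color, so no third color can appear, and a site can be flipped only if it has at
least two unlike neighbors. These sites are the following.
\begin{itemize}
\item[-] In the two-colored column of $\sigma\in B_n$, the ends of the two arcs.
Flipping one leads to $B_{n\pm1}$.
\item[-] In a bridge of $\sigma\in B_n$, the sites with two unlike horizontal
neighbors. The bridge must then be the only one of its color, so $n=K+h$ with
$2\le h\le K-1$. The flip leads to $D_h$.
\item[-] For $\sigma\in D_{K-1}$, the four corners of the rectangle, which lead to
$D_{K-2}$, and the two sites that complete one of its columns, which lead to
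$B_{2K-1}$.
\end{itemize}
All these sets are contained in $\overline{\cI}(r,s)$.
\end{proof}

A path is \emph{low} if all its configurations are low. An
\emph{$(r,s)$-crossing} is a path from $\cE(r,s)$ to $\cE(s,r)$ inside
$\overline{\cI}(r,s)$.

\begin{proposition}\label{prop:cross}
Let $\omega$ be a low path that starts at a stable state, and list in order its
configurations that lie in no corridor. Each of them has a phase. If two
successive ones have phases $t\ne z$, then the portion of $\omega$ from the first
to the second is a $(t,z)$-crossing.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{lem:phase}(b). By Lemma \ref{lem:phase}(a), two
successive listed configurations with different phases are separated by a
non-empty stretch of corridor configurations. By Lemma \ref{lem:moves}, and
because different closed corridors are disjoint, this stretch lies in a single
corridor and the two configurations lie in its doors. Their phases force these
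doors to be $\cE(t,z)$ and $\cE(z,t)$, in this order.
\end{proof}

\begin{lemma}\label{lem:level}
Every $(r,s)$-crossing meets every set in $\fL(r,s)$.
\end{lemma}

\begin{proof}
The doors are met by definition. Let $N$ be the number of spins $s$. Within
$\overline{\cI}(r,s)$ we have
\[
\{N=n\}=
\begin{cases}
B_{K+i}\cup D_{i+1}\subseteq\overline{\mathscr H}_i
   &\text{if } n=K+i,\ 1\le i\le K-3,\\
\overline{\mathcal Q} &\text{if } n=2K-2,\\
B_n &\text{if } 2K-1\le n\le KL-2K+1.
\end{cases}
\]
Along a crossing, $N$ moves by unit steps from a value at most $2K-2$ to a value
at least $KL-2K+2$. So the crossing meets $\overline{\mathcal Q}$,
$\overline{\mathscr P}$ and each $\cW_j^{(h)}$. It also meets
$\overline{\mathscr H}_i$: either it starts in some $D_h$ with $h>i$, which is
part of $\overline{\mathscr H}_i$, or it starts with $N\le K+i$ and passes through
$\{N=K+i\}$. For the sets with a tilde, apply this to the reversed path, which is
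an $(s,r)$-crossing.
\end{proof}

Filling one column after another, each by a growing arc, gives a crossing
\begin{equation}\label{eq:ref}
B_{K+1}\to B_{K+2}\to\dots\to B_{KL-K-1},
\end{equation}
and every band of $\overline{\cI}(r,s)$ lies on a crossing of this form.

\begin{lemma}\label{lem:paths}
\emph{(a)} From any $\eta\in\cE(r,s)$ one can reach $\br$ by flipping the spins
$s$ to $r$ one at a time, so that the first flip lowers the energy and no flip
raises it.

\emph{(b)} If $G\in\fL(r,s)$ and $\eta\in G$, then some $(r,s)$-crossing meets
$G$ only at $\eta$.
\end{lemma}

\begin{proof}
(a) If $\eta\in B_{K+1}$, flip the protruding spin and then the spins of the
column in order. If $\eta\in D_h$ with $h\le K-2$, one end of the arc of length
$K-1$ does not touch the arc of length $h$. Flip this end, then the arc of length
$h$ in order, and then the rest of the other arc in order. In both cases the first
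site has exactly one neighbor of color $s$, and each later site has at most two
when it is flipped. The claim follows from \eqref{eq:flip}.

(b) By symmetry we may take $G$ among $\overline{\mathscr P}$,
$\overline{\mathcal Q}$, $\overline{\mathscr H}_i$, $\cW_j^{(h)}$ and $\cE(r,s)$.
All the bands in $G$ have the same size, so if $\eta$ is a band we use
\eqref{eq:ref}. If $G=\overline{\mathscr H}_i$ and $\eta\in D_h$, we complete the
column, which leads to $B_{K+h}$, and continue as in \eqref{eq:ref}. This avoids
$B_{K+i}$ because $h>i$. Two cases remain: $G=\overline{\mathcal Q}$ with
$\eta\in D_{K-1}$, and $K=3$, $G=\cE(r,s)$ with $\eta\in D_1$. For both we take a
path $D_{K-2}\to D_{K-1}\to B_{2K-1}$ through $\eta$ and continue as in
\eqref{eq:ref}.
\end{proof}

Attach to the two ends of an $(r,s)$-crossing $\gamma$ the paths given by
Lemma \ref{lem:paths}(a). The result is a low path $\hat\gamma$ from $\br$ to
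$\bs$, which we call the \emph{completion} of $\gamma$. It uses only the colors
$r$ and $s$, and by \eqref{eq:F},
\begin{equation}\label{eq:completion}
\{\sigma\in\hat\gamma:H(\sigma)=\Gamma\}=\gamma\cap\cF(r,s).
\end{equation}

\begin{cor}\label{cor:valley}
The communication height between distinct stable states is $\Gamma$, so the
optimal paths between them are the low paths. Moreover,
$\cE(t,z)\subseteq\overline{\cC}{}^t$, and every low configuration of
$\overline{\cC}{}^t$ has phase $t$ and lies in no corridor.
\end{cor}

\begin{proof}
Consider a low path from $\bt$ whose energy is below $\Gamma$ except possibly at
its last configuration. It meets no door before its end, so by
Lemma \ref{lem:moves} it enters no corridor. By Lemma \ref{lem:phase} it stays in
phase $t$. In particular it reaches no other stable state, so the communication
height is at least $\Gamma$. Completions show that it equals $\Gamma$. Each low
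configuration of $\overline{\cC}{}^t$ is then the end of a path of the kind just
considered, and $\cE(t,z)\subseteq\overline{\cC}{}^t$ by
Lemma \ref{lem:paths}(a).
\end{proof}

\subsection{The set of all minimal restricted-gates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega$ be a restricted path from $\br$ to $\bs$. By
Proposition \ref{prop:cross} it contains an $(r,z)$-crossing for some $z\ne r$.
This crossing ends in $\cE(z,r)\subseteq\overline{\cC}{}^z$, so $z=s$. Thus every
restricted path contains an $(r,s)$-crossing. Conversely, the completion of an
$(r,s)$-crossing is restricted. Indeed, it contains no color $t\ne r,s$, hence no
configuration of phase $t$, and Corollary \ref{cor:valley} applies.

(a) Let $G\in\fL(r,s)$. By Lemma \ref{lem:level}, $G$ meets every restricted path.
By Lemma \ref{lem:paths}(b) and \eqref{eq:completion}, each $\eta\in G$ is a
saddle on a restricted path that meets $G$ nowhere else. So $G$ is a minimal
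restricted-gate.

(b) By (a), the union contains $\cF(r,s)$. Let $W$ be a minimal restricted-gate,
let $\omega$ be a restricted path, and let $\gamma$ be an $(r,s)$-crossing in
$\omega$. The restricted path $\hat\gamma$ meets $W$, and by
\eqref{eq:completion} it does so in $\gamma\cap\cF(r,s)$. Hence $\omega$ meets
$W\cap\cF(r,s)$. This set is therefore a restricted-gate, and minimality gives
$W\subseteq\cF(r,s)$.
\end{proof}

\section{Minimal gates}\label{sec:gates}

By Proposition \ref{prop:cross}, a low path $\omega$ from $\br$ to another stable
state contains crossings $\gamma_1,\dots,\gamma_m$ of types
\begin{equation}\label{eq:itinerary}
(t_0,t_1),\ (t_1,t_2),\ \dots,\ (t_{m-1},t_m),
\end{equation}
where $t_0=r$ and $t_m$ is the color of the final state.

\subsection{From a stable state to the other stable states}

\begin{proof}[Proof of Theorem \ref{thm:others}]
The crossing $\gamma_1$ meets $G_{t_1}$, so $G=\bigcup_tG_t$ meets every optimal
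path. For $\eta\in G_t$, complete the $(r,t)$-crossing given by
Lemma \ref{lem:paths}(b). This optimal path uses only the colors $r$ and $t$, so
it meets $G$ only at $\eta$. Hence $G$ is a minimal gate, and these gates cover
$F=\bigcup_{t\ne r}\cF(r,t)$.

Any minimal gate $W$ meets $\hat\gamma_1$, and by \eqref{eq:completion} it does so
in $\omega\cap F$. As $\omega$ is arbitrary, $W\cap F$ is a gate, and so
$W\subseteq F$.
\end{proof}

\subsection{From a stable state to another stable state}

\begin{proof}[Proof of Theorem \ref{thm:target}]
Here $t_m=s$, so some crossing in \eqref{eq:itinerary} has a type $(t,z)$ with
$t\in U$ and $z\notin U$. Thus $G=\bigcup G_{tz}$ meets every optimal path. For
$\eta\in G_{tz}$, concatenate the completions of an $(r,t)$-crossing, of the
$(t,z)$-crossing given by Lemma \ref{lem:paths}(b), and of a $(z,s)$-crossing.
The first piece is omitted if $t=r$, and the last if $z=s$. The first piece uses
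only colors in $U$ and the last only colors outside $U$, so neither meets $G$.
The middle piece meets $G$ only at $\eta$. Hence $G$ is a minimal gate.

Any two distinct colors can be named $t,z$ so that $t\ne s$ and $z\ne r$, and then
$U=\{r,t\}$ separates them. So these gates cover $F=\bigcup_{t\ne z}\cF(t,z)$.
Conversely, a minimal gate $W$ meets the concatenation of
$\hat\gamma_1,\dots,\hat\gamma_m$, and by \eqref{eq:completion} it does so in
$\omega\cap F$. As before, $W\subseteq F$.
\end{proof}

\subsection{Crossing the gates}

We use three textbook facts on finite irreducible reversible chains
\cite[Section 1.5 and Chapter 9]{LP}. The mean number of visits to $\eta$ in one
excursion from $x$ is $\mu(\eta)/\mu(x)$. The probability that this excursion
visits $y\ne x$ is the effective conductance between $x$ and $y$ for the edge
conductances $\mu(\sigma)P(\sigma,\sigma')/\mu(x)$. Deleting edges cannot increase
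an effective conductance.

\begin{proof}[Proof of Corollary \ref{cor:prob}]
Let $a$ be the probability that an excursion from $\br$ visits a configuration
that is not low, and let $b$ be the probability that it visits $\bs$. The first
fact gives $a\le q^{KL}e^{-\beta(\Gamma+1)}$. The completion of \eqref{eq:ref} has
$KL$ edges, each of conductance at least $e^{-\beta\Gamma}/(qKL)$, so
$b\ge e^{-\beta\Gamma}/(qK^2L^2)$. Since excursions are independent,
\begin{equation}\label{eq:low}
\mathbb P_{\br}(\text{the trajectory up to }\tau_{\bs}\text{ is not low})
\le\sum_{k\ge0}(1-b)^ka=\frac ab\le C_0e^{-\beta},
\end{equation}
where $C_0=q^{KL+1}K^2L^2$. With repetitions deleted, a low trajectory stopped at
$\tau_A\le\tau_{\bs}$ is an optimal path. This proves (a).

For (b), a low trajectory with $\tau_{\bs}<\tau_Y$ is a restricted path and meets
$G$. By \eqref{eq:low}, it suffices to bound $\mathbb P_{\br}(\tau_{\bs}<\tau_Y)$
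away from zero. Let $T$ be the hitting time of $\bigcup_{z\ne r}\cE(z,r)$. By
Proposition \ref{prop:cross}, \eqref{eq:low} and the symmetry of the colors, for
each $z\ne r$,
\begin{equation}\label{eq:first}
\mathbb P_{\br}\big(\text{the trajectory is low up to }T
\text{ and is in }\cE(z,r)\text{ at time }T\big)\ge\frac{1-C_0e^{-\beta}}{q-1}.
\end{equation}
On this event, each configuration visited before $T$ has phase $r$ or lies in a
corridor. Take $z=s$. By Corollary \ref{cor:valley}, the chain avoids $Y$ up to
time $T$. With probability at least $(qKL)^{-2K}$ it then follows the path of
Lemma \ref{lem:paths}(a) down to $\bs$, which also avoids $Y$.
\end{proof}

\appendix
\section{Appendix}\label{app}

\subsection{Why the valleys must be closed}

Suppose that restricted paths were only required to avoid the valleys $\cC^t$, or
only the states $\bt$; both readings occur in \cite{BGN}. We show that for $q\ge3$
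and odd $K$, no subset of $\cF(r,s)$ would be a restricted-gate.

Let $r,s,t$ be distinct. Consider the element of $B_{K+1}(t,r)$ whose spins $r$
occupy column $0$ and the site $(0,1)$. Flip to $t$ the sites
\[
(K-1,0),\ (K-3,0),\ \dots,\ (2,0),\ (0,0),
\]
in this order. Each has two neighbors of color $r$ and two of color $t$ when it is
flipped, so the energy stays equal to $\Gamma$. The remaining spins $r$ are
isolated, and flipping them to $s$ costs nothing. Now undo the first sequence of
flips with $s$ in place of $r$. This gives a path $\pi$ of constant energy
$\Gamma$ from $B_{K+1}(t,r)$ to $B_{K+1}(t,s)$.

Go from $\br$ to the start of $\pi$ by Lemma \ref{lem:paths}(a) and an
$(r,t)$-crossing \eqref{eq:ref}. Follow $\pi$, and go on to $\bs$ by a
$(t,s)$-crossing \eqref{eq:ref} and Lemma \ref{lem:paths}(a). This path is
optimal. Its configurations of energy below $\Gamma$ lie in $\cC^r$, in $\cC^s$ or
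in a corridor, so by Corollary \ref{cor:valley} it avoids every $\cC^u$ with
$u\ne r,s$. All its saddles contain the color $t$, so it misses $\cF(r,s)$.

The chain takes such a route with probability bounded away from zero. Apply
\eqref{eq:first} with $z=t$. From $\cE(t,r)$ one reaches $B_{K+1}(t,r)$ at constant
energy, by completing the column and shortening the arc, and one can then continue
as above. Each step of this route either does not raise the energy, or raises it
by $2$ from a band in which every flip costs at least $2$. Given that the chain
moves, it therefore takes each step with probability at least $1/(qKL)$. Such a
trajectory reaches $\bs$ before any stable state other than $\br$, and it does not
visit $\cE(s,r)$ on the way. Hence the conditioning in
Corollary \ref{cor:prob}(b) cannot be weakened to
$\tau_{\bs}<\tau_{\Xs\setminus\{\br,\bs\}}$, which is the conditioning in
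\cite[Corollary 3.1]{BGN}.

\subsection{A comment on the tube of typical paths}

By \eqref{eq:low}, with probability $1-O(e^{-\beta})$ the transition is a low path,
and so it has the structure given by Proposition \ref{prop:cross}. We do not claim
the finer description in \cite[Theorem 4.1]{BGN}. By the characterization of
typical paths in \cite[Lemma 4.1]{BGN}, such a path may begin with any excursion
inside $\cC^r$. The explicit set in that theorem omits configurations of this
valley, for example those with two distant spins $s$ when $K\ge4$.

\end{document}
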